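# A short proof of Lie's third theorem for Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Zhu proved that every Lie algebroid integrates to a groupoid whose space of arrows is an étale differentiable stack. We give a short proof based on finite-dimensional ordinary differential equations. It uses no Banach manifolds, no foliation theory and no local integration theorem. The groupoid laws hold strictly before stackification, and the atlas consists of translates of one explicit chart.

## 1. Introduction

A *Weinstein groupoid* over a manifold $M$ [TZ, Definition 1.1] is an étale differentiable stack $\mathcal G$ equipped with:

- surjective submersions $\mathbf s,\mathbf t:\mathcal G\to M$;
- a multiplication $m:\mathcal G\times_{\mathbf s,\mathbf t}\mathcal G\to\mathcal G$;
- a unit $e:M\to\mathcal G$, which is an injective immersion;
- an inversion $i:\mathcal G\to\mathcal G$, which is an isomorphism.

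These maps satisfy the groupoid laws up to 2-morphisms that are identities along the units. As in the examples of [TZ], the 2-morphisms are part of the data and the units may have automorphisms. Manifolds are second countable. The base $M$ and all atlases are Hausdorff, but other manifolds need not be.

**Theorem** (Tseng–Zhu [TZ, Theorem 1.2]).

1. *Every Weinstein groupoid has a canonically associated Lie algebroid.*
2. *For every Lie algebroid $A$ there are two Weinstein groupoids $\mathcal G(A)$ and $\mathcal H(A)$, defined without choices, whose Lie algebroids are canonically isomorphic to $A$.*

### Previous work

The proof in [TZ] starts from the Banach manifold of $A$-paths and the Crainic–Fernandes theorem that $A$-homotopy defines a foliation of finite codimension [CF, §4]. It restricts the monodromy and holonomy groupoids to transversals, represents concatenation by a bibundle, and builds associators from reparametrizations. To find the Lie algebroid, it glues together a local Lie groupoid and compares it with the local integration of [CF, §5].

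Zhu's simplicial treatment [Z1] builds on the same path space, and her Kan replacement [Z2] takes a local integration as input. Ševera and Širaň [SS] integrate general $L_\infty$-algebroids, with a global object that is a simplicial Banach or Fréchet manifold. Villatoro [V] proves a diffeological version using [CF]. The construction of Cabrera, Mărcuţ and Salazar [CMS] is finite-dimensional but local.

### What is new

The contribution is the proof. It uses the space $K$ of time-dependent sections of $A$, which is both a group and a vector space. The group structure gives the groupoid laws. The vector space structure gives the atlas: étaleness follows from one ODE and two affine interpolations (Proposition 3). This argument replaces the Banach manifold, the foliation theorem, the transversals and the smooth structure on the monodromy groupoid. To my knowledge it is new. The Lie algebroid is then read off from invariant vector fields, without constructing a local groupoid.

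Several ingredients are known. The product on $K$ is due to Duistermaat and Kolk [DK] for Lie algebras. Joshi and Villatoro [JV] introduced it for algebroids, and proved Lemma 1(b) and the compatibility of the product with homotopy. The form $\theta$ appears in [CF, §1]. Equation (5) is modelled on Palais's globalization of infinitesimal actions [P]. We prove everything we use about these objects.

Sections 2–6 prove the theorem. Section 7, which the proof does not need, identifies our stacks with those of [TZ].

### Background on stacks

We use three formal facts; see [BX, MM, St].

**(S1)** A prestack maps to its stackification by a fully faithful, locally essentially surjective functor. Morphisms into stacks extend to the stackification, and 2-morphisms extend uniquely. Stackification preserves fibre products.

**(S2)** If $W\to\mathcal X$ is an epimorphism from a manifold and $W\times_{\mathcal X}W\rightrightarrows W$ is an étale Lie groupoid, then $W$ is an étale atlas.

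**(S3)** Calculus on an étale stack is done in *pointed charts* at a point $g$. These are étale charts with a point $u$ and an isomorphism $u\cong g$. Two pointed charts at $g$ are related by a canonical germ of diffeomorphism. A morphism $f$ has a canonical germ of lift to pointed charts at $g$ and $f(g)$. This defines tangent spaces, differentials $df$, and linear maps $\gamma_*$ for isomorphisms $\gamma$ of points. A 2-morphism $\alpha:f\Rightarrow f'$ satisfies $\alpha_*df=df'$. A vector field is a choice of tangent vectors that is smooth in charts and invariant under all $\gamma_*$. Brackets are computed in charts, so they preserve $f$-relatedness.

## 2. Differentiation

Let $\mathcal G$ be a Weinstein groupoid. Put $\operatorname{Lie}\mathcal G=e^*\ker d\mathbf s$, with anchor $\rho=d\mathbf t$. For composable points $h,g$, let
$$R_g=dm(\,\cdot\,,0_g):\ker d_h\mathbf s\to\ker d_{hg}\mathbf s .$$
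The shear $(h,g)\mapsto(hg,g)$ is an isomorphism onto $\mathcal G\times_{\mathbf s,\mathbf s}\mathcal G$, with inverse $(k,g)\mapsto(kg^{-1},g)$. Hence *$m$ is a submersion* and each $R_g$ is injective.

Call a vector field $X$ in $\ker d\mathbf s$ *invariant* if $R_gX(h)=X(hg)$ for all composable $h,g$. This says that $(X,0)$ is $m$-related to $X$, so invariant fields form a Lie algebra.

Let $\lambda_g:e(\mathbf tg)g\to g$ and $\alpha:(kh)g\to k(hg)$ be the unit and associativity 2-morphisms. For a section $a$ of $\operatorname{Lie}\mathcal G$, define the vector field
$$a^R(g)=\lambda_{g*}R_g\,a(\mathbf tg).$$
Since $\alpha_*R_gR_h=R_{hg}$, we have
$$R_g\,a^R(h)=\kappa_*\,a^R(hg),\qquad \kappa=m(\lambda_h,1_g)\circ\alpha^{-1}\circ\lambda_{hg}^{-1}.$$
Here $\kappa$ is a 2-automorphism of $m$, so $\kappa_*dm=dm$. As $dm$ is onto, $\kappa_*$ is the identity. Thus $a^R$ is invariant.

Conversely, an invariant field $X$ satisfies $X(g)=\lambda_{g*}X(e(\mathbf tg)g)=(X\circ e)^R(g)$. Since $R_g$ is injective, $a\mapsto a^R$ is a bijection onto the invariant fields. Define the bracket by $[a,b]^R=[a^R,b^R]$. The Leibniz rule follows from $(fb)^R=(f\circ\mathbf t)\,b^R$ and $d\mathbf t(a^R)=\rho(a)\circ\mathbf t$. This proves part 1. ∎

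In pointed charts at the units, $m$ is the multiplication of the local groupoid of [TZ], and $a^R$ is its right-invariant field. So this is the same Lie algebroid as in [TZ].

## 3. The group of time-dependent sections

Fix a Lie algebroid $\pi:A\to M$ with anchor $\rho$. Let $\mathfrak g$ be its Lie algebra of compactly supported sections, and let $I=[0,1]$. A family of sections parametrized by a manifold $N$, possibly with corners, is *smooth* if it is smooth on $N\times M$ and, locally in $N$, supported in a fixed compact set.

Let $K$ be the vector space of smooth families $k=(k_t)_{t\in I}$ in $\mathfrak g$. A map $N\to K$ is smooth if it is a smooth family over $N\times I$.

The operator $[k_t,\cdot\,]$ is a derivation of the vector bundle $A$, so it corresponds to a linear vector field on $A$ over $\rho(k_t)$. Its flow $\Phi_t^k$ exists for all $t\in I$ and covers the flow $\phi^k_t$ of $\rho(k_t)$. The flow depends smoothly on parameters and is the identity off the support of $k$. On time-dependent sections it is characterized by
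$$D^k:=\partial_t+[k_t,\cdot\,]=\Phi_t^k\circ\partial_t\circ(\Phi_t^k)^{-1},\qquad\Phi^k_0=\mathrm{id}.$$
In particular, *the equation $D^kb=c$ has exactly one solution with given $b_0$*. By the Jacobi identity, $D^k$ is a derivation of the bracket, so $\Phi_t^k$ preserves brackets.

Define
$$(kl)_t=k_t+\Phi^k_t\,l_t .$$
For $b\in\mathfrak g$ we have $\partial_t(\Phi_t^k\Phi_t^lb)=-[(kl)_t,\Phi_t^k\Phi_t^lb]$, so $\Phi_t^{kl}=\Phi_t^k\Phi_t^l$. It follows that $K$ is a group, with unit $0$ and inverse $(k^{-1})_t=-(\Phi^k_t)^{-1}k_t$. The group operations preserve smooth maps. The group acts on $M$, $A$ and $\mathfrak g$ by the time-one flows, which we write as $kx$ and $k_*b$.

For smooth $k:N\to K$, define $\mathfrak g$-valued one-forms $\theta^k_t$ on $N$ by
$$D^k\theta^k_t=dk_t,\qquad\theta^k_0=0,\tag{1}$$
where $d$ is the differential along $N$. Put $\theta^k=\theta_1^k$. For $a\in\mathfrak g$, let $\exp a\in K$ be the constant family $a$. The curve $r\mapsto\exp(ra)$ has $\theta_t=ta\,dr$, so
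$$\theta^{\exp(ra)}=a\,dr.\tag{2}$$

**Lemma 1.** *Let $k,l:N\to K$ and $b:N\to\mathfrak g$ be smooth, and let $x\in M$.*

(a) $d(k_*b)+[\theta^k,k_*b]=k_*db$, *and* $d(kx)=\rho(\theta^k|_{kx})$.

(b) $\theta^{kl}=\theta^k+k_*\theta^l$.

(c) $\theta^k([X,Y])=X\theta^k(Y)-Y\theta^k(X)+[\theta^k(X),\theta^k(Y)]$ *for vector fields $X,Y$ on $N$.*

*Proof.* Take coordinates on $N$, and write $D=D^k$ and $\theta_i=\theta^k_t(\partial_i)$. Then
$$D\partial_i=\partial_iD-[\partial_ik,\cdot\,],\qquad D\theta_i=\partial_ik.$$

(a) These identities show that $D$ commutes with $\nabla_i=\partial_i+[\theta_i,\cdot\,]$. So $\nabla_i(\Phi^k_tb)-\Phi^k_t\partial_ib$ is killed by $D$. It vanishes at $t=0$, hence for all $t$. This gives the first formula. For constant $b$, that formula says that along a curve in $N$ the automorphism $k_*$ evolves by the flow of the section $\theta^k$. Its base map therefore evolves by the flow of $\rho(\theta^k)$, which is the second formula.

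(b) Using (a) at time $t$,
$$D^{kl}(\theta_t^k+\Phi_t^k\theta_t^l)=dk_t+[\Phi_t^kl_t,\theta_t^k]+\Phi_t^k\,dl_t=d(kl)_t .$$
Now use uniqueness in (1).

(c) The identity is tensorial, so it suffices to check it on coordinate fields. We have
$$D(\partial_i\theta_j-\partial_j\theta_i+[\theta_i,\theta_j])=-[\partial_ik,\theta_j]+[\partial_jk,\theta_i]+[\partial_ik,\theta_j]+[\theta_i,\partial_jk]=0,$$
and the expression in parentheses vanishes at $t=0$. ∎

## 4. The groupoid

Call a smooth map $k:N\to K$ **null at $x$** if, for every $n\in N$ and $\xi\in T_nN$, the section $\theta^k(\xi)$ vanishes at the point $k(n)x$.

For motivation, suppose that $A$ comes from a Lie groupoid. Then $k$ determines a bisection, and $(k,x)$ names its arrow with source $x$. A null map is one along which this arrow does not move.

Constant maps are null. Nullity is local on $N$ and is preserved by precomposition with smooth maps. So the usual construction of the fundamental groupoid gives a groupoid $\Pi_x$. Its objects are the elements of $K$. Its arrows are null paths $I\to K$, modulo null homotopies $I^2\to K$ with fixed endpoints. As usual, paths are made constant near their ends before being concatenated.

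Define a prestack $\mathcal P$ as follows.

- An object over a manifold $S$ is a smooth map $p=(k,x):S\to K\times M$.
- Arrows exist only between objects with the same $x$. An arrow $(k,x)\to(l,x)$ assigns to each $z\in S$ an arrow $k(z)\to l(z)$ of $\Pi_{x(z)}$. Locally on $S$, it must be represented by a smooth family of paths.

Arrows are functions subject to a local condition, so they form sheaves. **Let $\mathcal G=\mathcal G(A)$ be the stackification of $\mathcal P$.**

Give $K\times M$ the structure of an action groupoid:
$$\begin{gathered}\mathbf s(k,x)=x,\qquad \mathbf t(k,x)=kx,\qquad e(x)=(0,x),\\ (k,lx)(l,x)=(kl,x),\qquad (k,x)^{-1}=(k^{-1},kx).\end{gathered}\tag{3}$$
Suppose that $N$ is connected and $l:N\to K$ is null at $x$. By Lemma 1(a), the point $y=lx$ is constant. By Lemma 1(b), $l^{-1}$ is null at $y$, and $kl$ is null at $x$ whenever $k$ is null at $y$.

Thus the formulas (3), applied pointwise to paths and homotopies, define morphisms of prestacks. *They satisfy the groupoid laws strictly*, because $K$ is a group.

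By (S1), these morphisms extend to $\mathcal G$. The groupoid laws hold there up to the unique 2-morphisms that restrict to identities on $\mathcal P$. Since $e$ takes values in $\mathcal P$, these 2-morphisms are identities along the units. By uniqueness they also satisfy all coherence conditions, including the pentagon.

## 5. The atlas

### One chart

Using local frames and a partition of unity, choose locally finite families of compactly supported sections $\xi_j$ of $A$ and $\xi^j$ of $A^*$ with $\sum_j\xi_j\otimes\xi^j=\mathrm{id}_A$. For $v\in A$, the section $\tilde v=\sum_j\xi^j(v)\,\xi_j\in\mathfrak g$ extends $v$. Put
$$E(v)=\exp\tilde v,\qquad c(v)=(E(v),\pi v),\qquad\beta(v)=\mathbf t(c(v)).$$
Restricting $\theta^E$ to a fibre $A_x$ and evaluating at $\beta(v)$ gives linear maps
$$\omega_v:T_vA_x=A_x\to A_{\beta(v)}.$$
By (2), $\omega_v$ is the identity when $v=0_x$. Hence
$$U=\{v\in A:\ \omega_{rv}\text{ is invertible for all }r\in I\}$$
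is an open neighbourhood of the zero section, with star-shaped fibres $U_x$. We will show that $c:U\to\mathcal G$ is étale.

For $a\in\mathfrak g$, define a vector field on $U$, tangent to the fibres, by
$$\vec a(v)=\omega_v^{-1}\,a(\beta(v)).$$
By this definition and Lemma 1(a),
$$\vec a(0_x)=a(x),\qquad d\beta(\vec a)=\rho(a)\circ\beta.\tag{4}$$

**Lemma 2.** (a) $[\vec a,\vec b\,]=\overrightarrow{[a,b]}$.

(b) *Let $g:N\to K$ and $v:N\to U_x$ be smooth. Then $g^{-1}E(v)$ is null at $x$ if and only if*
$$dv(\xi)=\overrightarrow{\theta^g(\xi)}\,(v)\quad\text{for all }\xi\in TN.\tag{5}$$

*Proof.* (a) Work on $U_x$, with $\theta=\theta^E$. For $f:U_x\to\mathfrak g$, write $f\equiv0$ if $f(v)$ vanishes at $\beta(v)$ for every $v$. Equivalently, $E_*^{-1}f$ vanishes at the fixed point $x$. Differentiating this condition and using Lemma 1(a), we see that $f\equiv0$ implies $df+[\theta,f]\equiv0$.

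Put $P=\theta(\vec a)$ and $Q=\theta(\vec b)$. Then $P-a\equiv0$ and $Q-b\equiv0$. Hence $\vec aQ\equiv-[P,Q-b]$ and $\vec bP\equiv[P-a,Q]$. By Lemma 1(c),
$$\theta([\vec a,\vec b\,])\equiv-[P,Q-b]-[P-a,Q]+[P,Q]=[a,b]-[P-a,Q-b].$$
By the Leibniz rule, the bracket of two sections vanishing at a point vanishes there. So the right side is $\equiv[a,b]$, as required.

(b) Lemma 1(b) gives $\theta^{g^{-1}E(v)}=g_*^{-1}(\theta^{E(v)}-\theta^g)$. This vanishes at $g^{-1}\beta(v)$ exactly when $\omega_v(dv)=\theta^g|_{\beta(v)}$. ∎

### Unique extension of lifts

A **lift** of $p\in\mathcal P(S)$ is a smooth map $u:S\to U$ together with an arrow $p\to c\circ u$. The following proposition is the main step.

**Proposition 3.** *Let $p\in\mathcal P(S)$ and $z_0\in S$. Every lift of $p(z_0)$ extends to a lift of $p$ near $z_0$. Two lifts of $p$ that agree at $z_0$ agree near $z_0$.*

*Proof.* Call a smooth path $g:I\to K$ *admissible at $x$* if $g(1)=0$ and the solution of
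$$\partial_\tau v=\overrightarrow{\theta^g(\partial_\tau)}\,(v),\qquad v(0)=0_x\tag{6}$$
exists in $U_x$ for all $\tau\in I$. By Lemma 2(b),
$$L(g,x)=\big(v(1),\,[g^{-1}E(v)]\big)$$
is then a lift of the point $(g(0)^{-1},x)$. This construction has three properties.

**(L1)** *In a smooth family $(g_z,x_z)$ with $g_z(1)=0$, admissibility is an open condition on $z$. Where it holds, $L(g_z,x_z)$ is a lift of the family $(g_z(0)^{-1},x_z)$.*

This is the smooth dependence of solutions of (6) on parameters.

**(L2)** *Let $g_\delta$, $\delta\in I$, be a smooth family of paths admissible at $x$, all with the same starting point. Then $L(g_\delta,x)$ is independent of $\delta$.*

Let $v(\tau,\delta)$ solve (6). Put $X=\overrightarrow{\theta^g(\partial_\tau)}$ and $Y=\overrightarrow{\theta^g(\partial_\delta)}$, which are vector fields on the open set $U_x\subset A_x$. Lemmas 1(c) and 2(a) give $\partial_\tau Y-\partial_\delta X+[X,Y]=0$. Therefore $w=\partial_\delta v-Y(v)$ satisfies the linear equation $\partial_\tau w=X'(v)\,w$, where $X'$ is the Jacobian.

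The endpoints of $g_\delta$ are fixed, so $Y=0$ at $\tau=0,1$. Thus $w$ vanishes at $\tau=0$, and hence everywhere. It follows that $v(1,\delta)$ is constant and that (5) holds on $I^2$. So $g^{-1}E(v)$ is a null homotopy with fixed endpoints.

**(L3)** *Every lift $(u,[\gamma])$ of a point $(k,x)$ equals $L(g,x)$, where $g(\tau)=E(\tau u)\,\gamma(\tau)^{-1}$.*

Indeed, $g(1)=0$, and $g(\tau)^{-1}E(\tau u)=\gamma(\tau)$ is null. By Lemma 2(b), $v(\tau)=\tau u$ solves (6).

Now write $p=(k,x)$. The sums below are taken in the vector space $K$.

*Existence.* By (L3), write the given lift as $L(g,x(z_0))$. Put
$$g_z(\tau)=g(\tau)+(1-\tau)\big(k(z)^{-1}-k(z_0)^{-1}\big).$$
This path runs from $k(z)^{-1}$ to $0$, and $g_{z_0}=g$. By (L1), $L(g_z,x(z))$ is the required extension.

*Uniqueness.* Near $z_0$, represent the two lifts by smooth families of null paths. Then (L3) writes them as $L(g_z^0,x(z))$ and $L(g^1_z,x(z))$, with $g^0,g^1$ smooth. At $z_0$ the two null paths are null-homotopic to each other. Applying (L3) to the homotopy gives admissible paths $G_\delta$ that join $g^0_{z_0}$ to $g^1_{z_0}$ with fixed endpoints. Put
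$$G_{z,\delta}=G_\delta+(1-\delta)(g^0_z-g^0_{z_0})+\delta\,(g^1_z-g^1_{z_0}).$$
These paths run from $k(z)^{-1}$ to $0$ and join $g^0_z$ to $g^1_z$. By (L1) and compactness of $I$, they are admissible at $x(z)$ for all $\delta$ once $z$ is close to $z_0$. Now apply (L2). ∎

**Corollary 4.** *The morphism $c:U\to\mathcal G$ is representable and étale.*

*Proof.* We must show that $S\times_{\mathcal G}U$ is a manifold, étale over $S$, for every $S\to\mathcal G$. This is local on $S$, so assume that the map is given by $p\in\mathcal P(S)$.

Let $Z$ be the set of pairs consisting of a point $z\in S$ and a lift of $p(z)$. By Proposition 3, $Z$ is the étalé space of the sheaf of lifts of $p$. It is therefore a manifold, and $Z\to S$ is a local diffeomorphism. We check second countability below.

By (S1), a map $T\to S\times_{\mathcal G}U$ is a map $f:T\to S$ together with a lift of $p\circ f$. By Proposition 3, applied to $p$ and to $p\circ f$, these lifts are exactly the functions that locally have the form $\sigma\circ f$, with $\sigma$ a local lift of $p$. These are the smooth maps $T\to Z$ over $f$. ∎

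### Countably many translates

Let $V$ be either $K$ or the vector space $\Lambda$ of smooth paths $\ell:I\to K$ with $\ell(0)=\ell(1)=0$. We use a form of the special curve lemma [KM, §2].

$(\ast)$ *There is a countable set $V_0\subset V$ such that every $w\in V$ lies on a smooth curve $w_r$ in $V$ with $w_0=w$ and $w_{1/n}\in V_0$ for all $n\ge1$.*

To prove this, exhaust $M$ by a sequence of compact sets. The elements of $V$ supported over one of them form a separable Fréchet space. Let $V_0$ contain a countable dense subset of each of these spaces. Take bump functions $\chi_n$ with disjoint supports in $(0,\infty)$ and $\chi_n(1/n)=1$. In one of the spaces containing $w$, choose $w^n\in V_0$ so that $\chi_n(r)(w^n-w)$ has $C^n$-norm at most $2^{-n}$. Then $w_r=w+\sum_n\chi_n(r)(w^n-w)$ is the required curve.

*The manifold $Z$ is second countable.* Write $p=(k,x)$. By (L1), each $\ell\in\Lambda$ defines a section
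$$\sigma_\ell(z)=L\big(\tau\mapsto\ell(\tau)+(1-\tau)k(z)^{-1},\ x(z)\big)$$
of $Z$ over an open subset of $S$. By (L3), these sections cover $Z$. If $\ell_r$ is a curve through $\ell$ as in $(\ast)$, then (L1) and (L2) give $\sigma_{\ell_r}(z)=\sigma_\ell(z)$ for small $r$. So the countably many sections with $\ell\in\Lambda_0$ already cover $Z$.

*Countably many translates of $c$ cover $\mathcal G$.* By Lemma 1(b), each $k\in K$ acts on $\mathcal P$ by the automorphism $(l,x)\mapsto(kl,x)$. Take $K_0$ as in $(\ast)$, discrete and containing $0$. Then
$$W=K_0\times U\longrightarrow\mathcal G,\qquad(k,u)\mapsto k\,c(u),$$
is representable and étale.

Given a point $(k,x)$, choose a curve $k_r$ as in $(\ast)$. The family $(k_r^{-1}k,x)$ equals $c(0_x)$ at $r=0$, so it has a lift for small $r$. Thus $(k,x)\cong k_{1/n}\,c(u)$ for some $n$ and $u$. Every base change of $W\to\mathcal G$ is therefore a surjective local diffeomorphism. So the Hausdorff manifold $W$ is an étale atlas.

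## 6. End of the proof

**$\mathcal G(A)$ is a Weinstein groupoid.** On $W$, the source is $(k,u)\mapsto\pi u$, which is a surjective submersion. The inversion is an isomorphism because $i^2\cong\mathrm{id}$. Hence $\mathbf t=\mathbf s\circ i$ is also a surjective submersion. The unit is the zero section followed by $c$, so it is an immersion. It is injective because $\mathbf s\circ e=\mathrm{id}$. The other axioms were checked in §4.

**The groupoid $\mathcal H(A)$.** Call an automorphism of a point of an étale stack *ineffective* if it acts as the identity on the germ of a pointed chart. By (S3), this does not depend on the chart. The ineffective automorphisms in $\mathcal G$ form a normal subgroupoid $\mathcal N$ of $\Pi=\bigsqcup_x\Pi_x$.

A submersion $f$ of étale stacks preserves ineffective automorphisms, because its lift to pointed charts is open and intertwines the germs of $\gamma$ and $f(\gamma)$. Both $m$ (by §2) and $i$ are submersions, so they descend to $\Pi/\mathcal N$.

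Let $\mathcal Q$ be the prestack with the same objects as $\mathcal P$, whose arrows are the functions into $\Pi/\mathcal N$ that locally come from arrows of $\mathcal P$. The formulas (3) make it a strict groupoid in prestacks. **Let $\mathcal H=\mathcal H(A)$ be its stackification.**

Put $\Gamma=W\times_{\mathcal G}W$. Let $\Gamma^{\rm eff}$ be the étale groupoid of germs of diffeomorphisms of $W$ induced by $\Gamma$. The map $\Gamma\to\Gamma^{\rm eff}$ is the quotient by $\mathcal N$ and is a surjective local diffeomorphism. So the smooth maps into $\Gamma^{\rm eff}$ are those that locally come from smooth maps into $\Gamma$. This says that $W\times_{\mathcal H}W=\Gamma^{\rm eff}$.

The map $W\to\mathcal H$ is an epimorphism, so it is an étale atlas by (S2). The verification given for $\mathcal G$ now shows that $\mathcal H$ is a Weinstein groupoid.

**Both have Lie algebroid $A$.** The following argument applies to either stack. Since $\mathbf s\circ c=\pi$ and $e(x)=c(0_x)$, the chart $c$ identifies $e^*\ker d\mathbf s$ with $A$. By (4), the anchor is $\rho$.

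Let $a\in\mathfrak g$ and $u\in U_x$, and let $v(r)$ be the integral curve of $\vec a$ with $v(0)=u$. By (2) and Lemma 2(b), the path
$$\tau\longmapsto\exp(ra)\,\exp(\tau ra)^{-1}E(v(\tau r))$$
is null at $x$ for each small $r$. These paths give an isomorphism of curves
$$\big(\exp(ra),\beta(u)\big)\cdot c(u)\;\cong\;c(v(r)),\tag{7}$$
which is the identity at $r=0$. So both sides have velocity $\vec a(u)$ at $r=0$.

Taking $u=0_y$ shows that the curve $(\exp(ra),y)$ has velocity $a(y)$. In particular, our identification of $e^*\ker d\mathbf s$ with $A$ does not depend on the choice of $E$.

For general $u$, the left side of (7) therefore has velocity $a^R(c(u))$. Thus $a^R=\vec a$ in the chart $c$. By Lemma 2(a), the bracket of §2 agrees with that of $A$ on compactly supported sections. By locality, it agrees on all sections.

No choices entered the definitions of $\mathcal P$ and $\mathcal Q$, so both constructions are natural under isomorphisms of Lie algebroids. This proves part 2. ∎

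## 7. Comparison with the original construction

An *$A$-path* is a path $a$ in $A$ with $\rho(a)=\partial_t(\pi a)$. Let $P_0A$ be the space of $C^1$ $A$-paths that vanish, with their first derivatives, at both ends. Tseng and Zhu define their stacks by the monodromy and holonomy groupoids of the foliation of $P_0A$ whose leafwise paths are the $A$-homotopies. Their product is concatenation.

**Proposition 5.** *The stacks $\mathcal G(A)$ and $\mathcal H(A)$ are isomorphic to those of [TZ], compatibly with source, target, unit and, up to a 2-morphism, multiplication.*

*Proof.* *Regularity in $t$.* Define $K'$ like $K$, except that $k$ and its derivatives in the other variables are only $C^1$ in $t$, and $k=\partial_tk=0$ at $t=0,1$. Let $K''\subset K\cap K'$ consist of the smooth $k$ that vanish to infinite order at $t=0,1$. Replace $\exp a$ by $\psi(t)a$, where $\psi$ is a bump function in $(0,1)$ of integral one. Sections 3–6 never differentiate $k_t$ in $t$, so they apply to all three groups.

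The three resulting stacks coincide. To see this, fix a compact support and use the seminorms $\int_0^1\|\cdot\|_{C^n}\,dt$ on elements and on paths, with derivatives taken in the variables other than $t$. Then $K''$ is dense in $K$ and in $K'$, and likewise for paths with fixed endpoints in $K''$. By Gronwall's inequality, admissibility is an open condition for these seminorms.

By (L2) and (L3), the lifts of a point are the deformation classes of admissible paths with the corresponding endpoints. Passing to a dense affine subspace does not change the components of an open set, since one can use polygonal paths and perturb their vertices. So a point of $K''\times M$ has the same lifts in all three settings.

Moreover, if $l\in K''$ is close to $k$, then $\tau\mapsto(1-\tau)(k^{-1}l)$ is admissible at $x$, so $(k,x)\cong l\,c(u)$ for some $u$. Thus the translates of $c$ by $K''$ cover all three stacks and define the same étale groupoid.

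*Passage to $A$-paths.* Define $q:K'\times M\to P_0A$ by
$$q(k,x)(t)=k_t(\phi^k_tx).$$
By [CF, Proposition 1.3(ii)], the solution of the $A$-homotopy equation for the family $q(k(\tau),x)$ is $b(\tau,t)=\theta_t^k(\partial_\tau)|_{\phi_t^kx}$. By definition, the family is an $A$-homotopy when $b(\tau,1)=0$. So $k$ is null at $x$ exactly when $q(k,x)$ is leafwise.

The map $q$ has the smooth section $j(a)=\big(t\mapsto\widetilde{a(t)},\,\pi a(0)\big)$. It is constant on the straight segment from $(k,x)$ to $jq(k,x)$. These segments give a natural isomorphism $\mathrm{id}\cong jq$. Hence $q$ identifies $\mathcal G(A)$ with the monodromy stack.

On a transversal, the holonomy groupoid is the quotient of the monodromy groupoid by its ineffective arrows. So $q$ also identifies $\mathcal H(A)$ with the holonomy stack. It visibly preserves source, target and unit.

*Products.* Extend $k\in K''$ by zero to $t\in\mathbb R$. For an affine function $\chi$ with $\chi(0)\le0$ and $\chi(1)\ge1$, put $k_t^\chi=\chi'\,k_{\chi(t)}$. For families of $k$ and $\chi$, substitution in (1) gives
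$$\theta_t^{k^\chi}=\theta^k_{\chi(t)}+k_{\chi(t)}\,d\chi(t).$$
Hence $\theta^{k^\chi}=\theta^k$, and $k^\chi$ has the same time-one flow as $k$. Take $\chi_0(t)=(1+\delta)t$ and $\chi_1(t)=(1+\delta)t-\delta$. Then $\delta\mapsto k^{\chi_1}l^{\chi_0}$ is a null path from $kl$ to the concatenation of $k$ and $l$. By Lemma 1(b), it takes composable null paths to null squares. It therefore defines the required 2-morphism. ∎

## References

[BX] K. Behrend, P. Xu, *Differentiable stacks and gerbes*, J. Symplectic Geom. 9 (2011), 285–341.

[CF] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.

[CMS] A. Cabrera, I. Mărcuţ, M. A. Salazar, *On local integration of Lie brackets*, J. Reine Angew. Math. 760 (2020), 267–293.

[DK] J. J. Duistermaat, J. A. C. Kolk, *Lie Groups*, Springer, 2000.

[JV] P. Joshi, J. Villatoro, *On the holonomy of Lie algebroids*, arXiv:2608.19399.

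[KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

[MM] I. Moerdijk, J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge Univ. Press, 2003.

[P] R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).

[SS] P. Ševera, M. Širaň, *Integration of differential graded manifolds*, Int. Math. Res. Not. 2020, no. 20, 6769–6814.

[St] *The Stacks Project*, chapter "Stacks".

[TZ] H.-H. Tseng, C. Zhu, *Integrating Lie algebroids via stacks*, Compos. Math. 142 (2006), 251–270; arXiv:math/0405003.

[V] J. Villatoro, *On the integrability of Lie algebroids by diffeological spaces*, arXiv:2309.07258.

[Z1] C. Zhu, *Lie II theorem for Lie algebroids via higher groupoids*, arXiv:math/0701024.

[Z2] C. Zhu, *Kan replacement of simplicial manifolds*, arXiv:0812.4150.
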